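\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Asphericity of One-Relator Products]{A Short Proof of Asphericity for One-Relator Products of Left-Orderable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
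We give a short, self-contained proof of a theorem of Gonz\'alez, Mittal and Wood: if $A$ and $B$ are left-orderable, and $w\in A*B$ is neither a proper power nor conjugate into a factor, then the relative presentation $A*B/\ncl{w}$ is aspherical and defines a torsion-free group. The original proof rests on Chen and Lodha's construction of relative stackings. We replace that construction by a brief induction using the Kurosh Subgroup Theorem and the intermediate value theorem. The Freiheitssatz of Chen and Lodha is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

In 2025, Chen and Lodha settled the Wiegold problem by finding finitely generated perfect groups which are not the normal closure of any one element~\cite{CL}. These groups are free products whose factors are \emph{left-orderable}, that is, carry a total order preserved by left multiplication. The solution comes from the following Freiheitssatz.

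\begin{theorem}[{\cite[Theorem~B]{CL}}]\label{theorem:freiheitssatz}
If $A$ and $B$ are left-orderable and no conjugate of $w\in A*B$ lies in $A$, then $A$ embeds naturally in $A*B/\ncl{w}$.
\end{theorem}

They went on to ask about torsion in these quotients~\cite[Question~6.2]{CL}, and Gonz\'alez, Mittal and Wood~\cite{GMW} answered the question by means of an asphericity theorem. To state it, join the base vertices of classifying complexes $K_A$ and $K_B$ for $A$ and $B$ by an edge, and call the result $K$. Attach a $2$-cell to $K$ along $w$ to obtain $L$. Our purpose is to give a simpler proof of their main theorem~\cite[Theorems~A and~3.1]{GMW} and of its corollary~\cite[Corollary~B]{GMW}.

\begin{lettertheorem}[Theorem~\ref{theorem:asphericity}]\label{lettertheorem:asphericity}
Suppose that $A$ and $B$ are left-orderable, and that $w\in A*B$ is neither a proper power nor conjugate into a factor. Then every map $S^2\to L$ is homotopic to a map into $K$, and $L$ is aspherical. In other words, $A*B/\ncl{w}$ is an aspherical relative presentation.
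\end{lettertheorem}

\begin{lettercorollary}[Corollary~\ref{corollary:torsionfree}]\label{lettercorollary:torsionfree}
Under the same hypotheses, the group $A*B/\ncl{w}$ has no non-trivial element of finite order.
\end{lettercorollary}

The difficult ingredient in~\cite{GMW} is the existence of a \emph{relative stacking}, which is quoted from~\cite[Theorem~F]{CL}. This is an action of $A*B$ on the line, together with a point which is fixed by $w$ and has distinct images under the non-empty prefixes of $w$. Chen and Lodha build it by blowing up actions, and by a method of ``dynamical arrangements'' which separates a prescribed prefix from $w$.

We do not construct such an action. It is enough to have a subsemigroup of $A*B$ which assigns a sign to each of finitely many elements outside $\langle w\rangle$ (Proposition~\ref{proposition:cone}). We find it by induction, and at each step we need only move \emph{one} of these elements off a fixed point of $w$, with no control over which one. Moreover, only the subgroup generated by $w$ and these elements has to act. That subgroup is again a free product, and a suitable action can be written down in a few lines (Lemma~\ref{lemma:fixedpoint}). This is the new part of the proof. The induction is modelled on that of Burns and Hale~\cite{BH}, of which Antol\'in, Dicks and \v{S}uni\'c gave a relative version~\cite{ADS}, and it parallels Louder and Wilton's tower construction of stackings in free groups~\cite{LW}. The intermediate value theorem is also the source of the fixed point in~\cite{CL}.

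The remainder is a shortened form of the argument by oriented pictures in~\cite{CL,GMW}, which originates with Duncan and Howie~\cite{DH}. The planar count in it is essentially a lemma of Stallings~\cite{Stallings}, and cancellation of dipoles is classical (see~\cite{BP}). By working with discs we obtain Theorem~\ref{theorem:freiheitssatz} and the vanishing of $\pi_2(L)$ together. We finish with the homology computation of~\cite[Section~3]{GMW}, carried out in a way that also gives Corollary~\ref{lettercorollary:torsionfree}.

\begin{remark}
No result of~\cite{CL} or~\cite{GMW} is assumed. Besides textbook topology, we use only the two classical facts stated at the start of Section~\ref{section:pictures}. The groups $A$ and $B$ need not be countable. All actions are on the left, and actions on intervals are by increasing homeomorphisms.
\end{remark}

\noindent\textit{Organisation of the paper.} Section~\ref{section:pictures} constructs the subsemigroup and uses it to show that every non-empty picture can be reduced. Section~\ref{section:asphericity} deduces Theorem~\ref{lettertheorem:asphericity}, Corollary~\ref{lettercorollary:torsionfree} and Theorem~\ref{theorem:freiheitssatz}.

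\medskip
\noindent\textit{AI statement}: The arguments and text of this note were produced by an AI system.

\section{Signs and Oriented Pictures}\label{section:pictures}

From now on $A$, $B$ and $w$ are as in Theorem~\ref{lettertheorem:asphericity}, and we put $F=A*B$ and $G=F/\ncl{w}$. We need the following facts.

\begin{enumerate}[(F1)]
\item Every subgroup of $A*B$ is the free product of a family of non-trivial groups, each of which is infinite cyclic or conjugate to a subgroup of $A$ or $B$. This is the Kurosh Subgroup Theorem~\cite[Chapter~IV]{LS}.
\item Every countable left-orderable group acts faithfully on $\R$ \cite[Theorem~6.8]{Ghys}. If the group is non-trivial, we may restrict to a component of the complement of the global fixed set. So it acts on an open interval, and hence on any open interval, with no global fixed point.
\end{enumerate}

\begin{lemma}\label{lemma:fixedpoint}
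Let $C_1$ and $C_2$ be non-trivial countable left-orderable groups, and let $h\in C_1*C_2$. There is an action of $C_1*C_2$ on $\R$ with no global fixed point in which $h$ fixes a point.
\end{lemma}

\begin{proof}
Let $C_1$ act on $(0,\infty)$ with no global fixed point, and extend the action to $\R$ by $c(-x)=-c(x)$. Write $h=h_q\cdots h_1$ with each $h_s$ in $C_1\cup C_2$. For $0\le s\le q$, let $c_s\in C_1$ be obtained from $h_s\cdots h_1$ by deleting the letters in $C_2$. Choose $\varepsilon>0$ smaller than all the numbers $c_s(1)$. Let $C_2$ act on $(-\varepsilon,\varepsilon)$ with no global fixed point, and trivially on the rest of $\R$.

The resulting action of $C_1*C_2$ has no global fixed point, since $C_2$ moves $0$ and $C_1$ moves every other point. As $C_2$ fixes all the points $\pm c_s(1)$, induction on $s$ gives $h_s\cdots h_1(\pm1)=\pm c_s(1)$. Hence $h(-1)=-h(1)$. The continuous function $h(x)-x$ therefore takes opposite values at $-1$ and $1$, and so it has a zero.
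\end{proof}

The next proposition takes the place of the relative stacking.

\begin{proposition}\label{proposition:cone}
For every finite set $U\subseteq F\setminus\langle w\rangle$ there is a set $P\subseteq F$ with
\[
PP\subseteq P,\qquad \langle w\rangle P\subseteq P,\qquad 1\notin P,\qquad U\subseteq P\cup P^{-1}.
\]
\end{proposition}

\begin{proof}
We induct on $|U|$, taking $P=\varnothing$ when $U=\varnothing$. Suppose $U\neq\varnothing$, and let $H$ be the subgroup generated by $w$ and $U$. It is not cyclic, because it properly contains $\langle w\rangle$ and $w$ is not a proper power. It is not conjugate into $A$ or $B$, because $w$ is not. So the decomposition of $H$ given by (F1) has at least two factors, all countable and left-orderable. Kill all but two of them and apply Lemma~\ref{lemma:fixedpoint} to the image of $w$. We obtain an action of $H$ on $\R$ and a point $x$ which is fixed by $w$ but not by $H$.

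Thus $U'=\{u\in U\mid u(x)=x\}$ is a proper subset of $U$. Let $P'$ be the set provided by induction for $U'$, and define
\[
P=\{h\in H\mid h(x)>x\}\ \cup\ \{h\in H\cap P'\mid h(x)=x\}.
\]
If $g,h\in P$, then $gh(x)\geq g(x)\geq x$. If $gh(x)=x$, then $g$ and $h$ both fix $x$, so both lie in $P'$, and so does $gh$. Hence $PP\subseteq P$. Each of the two sets defining $P$ omits $1$ and is preserved by left multiplication by $w^{\pm1}$. Finally, let $u\in U$. One of $u^{\pm1}$ lies in the first set if $u\notin U'$, and in the second if $u\in U'$.
\end{proof}

Conjugating $w$ does not change the homotopy type of $L$ relative to $K$. So we may write $w=t_1\cdots t_n$, where $n\geq2$ is even and the $t_i$ are non-trivial elements taken alternately from $A$ and $B$. Put $u_i=t_1\cdots t_i$ for $0\le i<n$. For $k\geq0$ the word $w^ku_j$ is reduced of length $kn+j$, so $u_i=w^ku_j$ forces $i=j$. By symmetry in $i$ and $j$, the set $U=\{u_iu_j^{-1}\mid i\neq j\}$ is disjoint from $\langle w\rangle$. Fix $P$ as in Proposition~\ref{proposition:cone} for this set, and write
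\[
i\succ j\quad\Longleftrightarrow\quad u_iu_j^{-1}\in P .
\]
This is a strict total order on $\{0,\dots,n-1\}$. Indeed, it is irreflexive since $1\notin P$, transitive since $PP\subseteq P$, and total since $U\subseteq P\cup P^{-1}$.

We now turn to pictures. Let $*$ be the midpoint of the edge joining $K_A$ to $K_B$, so that $\pi_1(K,*)=F$ and $\pi_1(L,*)=G$. Let $\chi\colon D_w\to L$ be the characteristic map of the $2$-cell attached along $w$. We choose the attaching loop in the $1$-skeleton so that it meets $*$ transversely, at points $p_0,\dots,p_{n-1},p_n=p_0$ in this order around $\partial D_w$, and reads $t_i$ between $p_{i-1}$ and $p_i$. Then
\begin{equation}\label{equation:corner}
\text{any path in $\partial D_w$ from $p_j$ to $p_i$ reads $u_j^{-1}w^ku_i$ for some $k\in\Z$.}
\end{equation}

\begin{definition}\label{definition:picture}
Let $D\subseteq\R^2$ be a closed disc. A \emph{picture} is a map $f\colon D\to L$ with $f(\partial D)\subseteq K_A\cup K_B$, together with finitely many disjoint closed discs in the interior of $D$, called \emph{$w$-discs}, satisfying the following conditions.
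\begin{enumerate}[(P1)]
\item On each $w$-disc, $f$ is a diffeomorphism onto $D_w$ followed by $\chi$. The complement $S$ of the interiors of the $w$-discs is mapped into $K$.
\item The map $f|_S$ is transverse to $*$. That is, for some small closed interval $J$ about $*$, the preimage of $J$ in $S$ is a product $M\times J$ on which $f$ is the projection, where $M$ is a compact $1$-manifold and $(M\times J)\cap\partial S=\partial M\times J$.
\end{enumerate}
The \emph{arcs} of the picture are the components of $M=M\times\{*\}$ which are not circles. Each $w$-disc carries exactly $n$ ends of arcs, and we give the label $i$ to the end which corresponds to $p_i$. There are no ends on $\partial D$. A \emph{dipole} is an arc whose two ends have the same label.
\end{definition}

By transversality (see~\cite{BRS,FR}), every map $f\colon D\to L$ with $f(\partial D)\subseteq K_A\cup K_B$ is homotopic rel $\partial D$ to a picture. One arranges (P1) by making $f$ transverse to the centre of the $2$-cell and expanding a small disc about the centre radially. One then arranges (P2) by a homotopy of $f|_S$ in $K$ rel $\partial S$, which leaves the $w$-discs unchanged.

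\begin{lemma}\label{lemma:cancel}
A picture containing a dipole is homotopic rel $\partial D$ to a picture with two fewer $w$-discs.
\end{lemma}

\begin{proof}
Let $\alpha$ be a dipole with label $i$. A $w$-disc carries the label $i$ only once, so $\alpha$ joins distinct $w$-discs $V$ and $V'$, and $\Delta=V\cup(\alpha\times J)\cup V'$ is a disc. Let $J_i\subseteq\partial D_w$ be the interval about $p_i$ which $\chi$ maps homeomorphically onto $J$. Then $f|_\Delta=\chi\circ\varphi$, where $\varphi\colon\Delta\to D_w$ is given by (P1) on $V$ and $V'$, and by projection to $J\cong J_i$ on $\alpha\times J$.

Now $\varphi(\partial\Delta)$ lies in the closed interval $\partial D_w\setminus\operatorname{int}J_i$, and $D_w$ deformation retracts onto this interval. Hence $f|_\Delta$ is homotopic rel $\partial\Delta$ to a map into $K$. This removes $V$ and $V'$, and (P2) can be restored as above.
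\end{proof}

\begin{proposition}\label{proposition:dipole}
Every picture with at least one $w$-disc contains a dipole.
\end{proposition}

\begin{proof}
Suppose there is no dipole. Orient each arc from its larger label to its smaller label with respect to $\succ$. The $w$-discs and arcs are the vertices and edges of a plane graph. Choose an innermost component $\Gamma$ of this graph, so that the bounded faces of $\Gamma$ contain no $w$-discs. These faces are then open discs which $f$ maps into $K$. If $\Gamma$ has $v$ vertices, $e$ edges and $r$ bounded faces, then Euler's formula gives $v-e+r=1$.

The ends of the arcs cut the boundaries of the $w$-discs of $\Gamma$ into $2e$ segments, which we call \emph{corners}. A corner is \emph{mixed} if it lies between an incoming end and an outgoing end, and \emph{pure} otherwise.

\emph{Each vertex has at least two mixed corners.} Indeed, the end with the largest label is outgoing, and the end with the smallest label is incoming.

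\emph{Each bounded face has at least two pure corners.} As we walk around the face, we switch between following and opposing the orientations of the arcs exactly at the pure corners, so their number is even. Suppose there are none. Walking in the appropriate direction, we then traverse $q\geq1$ arcs, the $s$-th of which runs from a label $i_s$ to a label $j_s$ with $i_s\succ j_s$. The arcs map to $*$. By~\eqref{equation:corner}, the corner preceding the $s$-th arc reads $u_{j_{s-1}}^{-1}w^{k_s}u_{i_s}$ for some $k_s\in\Z$, where $j_0=j_q$. Since the face maps into $K$, the product of these elements is trivial in $F$. Conjugating by $u_{j_q}$, we get
\[
1=\bigl(w^{k_1}u_{i_1}u_{j_1}^{-1}\bigr)\bigl(w^{k_2}u_{i_2}u_{j_2}^{-1}\bigr)\cdots\bigl(w^{k_q}u_{i_q}u_{j_q}^{-1}\bigr).
\]
Each bracket lies in $P$, so $1\in P$, which is false.

Counting corners now gives $2e\geq 2v+2r$, contradicting $v-e+r=1$.
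\end{proof}

\section{Asphericity and Torsion-Freeness}\label{section:asphericity}

We can now prove Theorem~\ref{lettertheorem:asphericity}, in a form that includes the embedding of the factors.

\begin{theorem}\label{theorem:asphericity}
Every map $D\to L$ which sends $\partial D$ into $K_A\cup K_B$ is homotopic rel $\partial D$ to a map into $K$. Consequently, $A$ and $B$ embed in $G$, every map $S^2\to L$ is homotopic to a map into $K$, and $L$ is aspherical.
\end{theorem}

\begin{proof}
Homotope the given map rel $\partial D$ to a picture with as few $w$-discs as possible. By Lemma~\ref{lemma:cancel} it has no dipole, so by Proposition~\ref{proposition:dipole} it has no $w$-discs. Its image therefore lies in $K$.

In particular, a loop in $K_A$ or $K_B$ which is null-homotopic in $L$ is null-homotopic in $K$. Since $A$ and $B$ embed in $F$, they embed in $G$. Taking maps which are constant on $\partial D$, we see that $\pi_2(K)\to\pi_2(L)$ is onto, so every map $S^2\to L$ is homotopic into $K$. The complex $K$ is aspherical~\cite[Theorem~1B.11]{Hatcher}, and thus $\pi_2(L)=0$.

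Let $C\le G$ be any finite subgroup, let $L_C\to L$ be the corresponding cover, and let $Y\subseteq L_C$ be the preimage of $K_A\cup K_B$. Each component of $Y$ covers $K_A$ or $K_B$, and its fundamental group is the intersection of $A$ or $B$ with a conjugate of $C$. Left-orderable groups are torsion-free, so this intersection is trivial and the component is contractible. As $L_C$ is obtained from $Y$ by attaching cells of dimensions $1$ and $2$, we conclude that
\begin{equation}\label{equation:homology}
H_k(L_C;\Z)=0\quad\text{for all }k\geq3.
\end{equation}
For $C=1$, the space $L_C$ is the universal cover of $L$, and the Hurewicz Theorem also gives $H_2(L_C;\Z)\cong\pi_2(L)=0$. So the universal cover is simply connected and acyclic, and hence contractible by Whitehead's Theorem.
\end{proof}

\begin{corollary}\label{corollary:torsionfree}
The group $G$ is torsion-free.
\end{corollary}

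\begin{proof}
Let $C\le G$ be finite cyclic. By Theorem~\ref{theorem:asphericity}, $L_C$ is a $K(C,1)$, so $H_3(L_C;\Z)\cong H_3(C;\Z)\cong C$. Now~\eqref{equation:homology} shows that $C$ is trivial.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:freiheitssatz} follows in full. Let $z\in A*B$ be any element not conjugate into $A$. If $z$ is conjugate into $B$, then it is killed by the retraction $A*B\to A$, so $A$ embeds in $A*B/\ncl{z}$. Otherwise write $z=w^k$ with $k\geq1$ maximal, which is possible because $k$ is bounded by the cyclically reduced length of $z$. Then Theorem~\ref{theorem:asphericity} applies to $w$, and $A\cap\ncl{z}\subseteq A\cap\ncl{w}=1$.
\end{remark}

\end{document}
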